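\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\sy}{^{\mathrm s}}
\newcommand{\an}{^{\mathrm a}}
\newcommand{\tr}{^{\mathrm t}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[NSK equations without algebraic relations]{Global Smooth Solutions of the Three-Dimensional Navier-Stokes-Korteweg Equations without Algebraic Relations between the Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
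We prove that the three-dimensional Navier-Stokes-Korteweg system has a unique global smooth solution for every smooth periodic datum with positive density, for a class of viscosity and capillarity laws defined by inequalities only. Earlier large data theorems require the two viscosities and the capillarity to satisfy exact identities, and viscosity to be at least as strong as capillarity. We remove both requirements. The viscosities may be arbitrary smooth functions of the density within explicit bands, and the pressure may be non-monotone and have energy-critical growth. For monotone pressures the solution converges exponentially to a constant state. The proof rests on an effective velocity with two components, whose $L^p$ norm can be estimated for some $p>3$ although the dispersive term is not cancelled.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes-Korteweg (NSK) equations on $(0,\infty)\times\T$,
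\begin{equation}\label{eq:nsk}
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla P(\rho)=\dive\mathbb S+\dive\mathbb K,
\end{aligned}
\end{equation}
supplemented with
\begin{equation}\label{eq:id}
\rho(0,x)=\rho^0(x)>0,\qquad u(0,x)=u^0(x).
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $P$ the pressure. The viscous stress and the capillary force are
\[
\mathbb S=2\mu(\rho)Du+\lambda(\rho)\dive u\,\I,\qquad
\dive\mathbb K=\rho\nabla\Big(k(\rho)\Delta\rho+\tfrac12k'(\rho)|\nabla\rho|^2\Big).
\]
The model describes capillary fluids \cite{DS}. The choice $k=\kappa^2/\rho$, $\mu=\nu\rho$, $\lambda=0$ gives the Quantum Navier-Stokes (QNS) system.

Regular solutions are known to exist for short times, and for all times near stable equilibria \cite{HL,DD,K}. For large data the difficulty is the usual one in three dimensions. Apart from the pressure, \eqref{eq:nsk} is invariant under $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$. The critical space for $u$ and $\nabla\rho$ is therefore $L^3$, and the energy is supercritical.

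Progress has come from a special family of laws. Set
\begin{equation}\label{eq:h}
h(\rho)=\int_0^\rho\sqrt{sk(s)}\,ds,\qquad g(\rho)=\rho h'(\rho)-h(\rho),\qquad \rho\phi'(\rho)=h'(\rho),
\end{equation}
and suppose that for some constant $\sigma$
\begin{equation}\label{eq:rel}
\mu=\sigma h,\qquad \lambda=2\sigma g.
\end{equation}
This combines the Bresch-Desjardins (BD) relation $\lambda=2(\rho\mu'-\mu)$ with a second identity linking $\mu$ to $k$. For QNS one has $\sigma=\nu/\kappa$. If $\sigma\geq1$, the equation $c^2-2\sigma c+1=0$ has a real root, and the third order term disappears from the equation for the effective velocity $w=u+c\nabla\phi(\rho)$, see \cite{J,J2}. Antonelli and Spirito \cite{AS} used this transformation to construct weak solutions of QNS; see also \cite{LV}, and \cite{JP} for other capillarities. Their approximating system obeys \eqref{eq:rel} and contains a cold pressure and a damping. They showed that it is globally regular in three dimensions when $1<\sigma^2<9/8$, by estimating $\int\rho|w|^p$ for some $p>3$.

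Large data regularity without such extra terms is recent. Building on ideas of Haspot \cite{H}, Huang, Meng and Zhang \cite{HMZ} treated QNS with $\kappa=\nu$ and $P=\rho^\gamma$, $\gamma<7/3$. The range $\gamma<8/3$ was reached on $\R^3$ in \cite{HGL}, and further results on quantum fluids are in \cite{GHL,LLZ,HZ}. Gu, Huang, Meng and Zhou \cite{GHMZ} covered power laws $h=\kappa\rho^\alpha$ in \eqref{eq:rel}, for a range of $\alpha<1$ and $\sigma\ge1$; see \cite{HLZ} for the whole space and \cite{HM} for the large time behaviour. Some restriction on the laws is needed, since implosions occur for other exponents \cite{HG}.

To our knowledge, every one of these large data regularity theorems assumes \eqref{eq:rel} with $\sigma\geq1$. Thus the capillarity determines both viscosities up to one constant. This leaves two questions. Does global regularity in three dimensions survive when the identities \eqref{eq:rel} fail, even slightly? Does it hold when capillarity dominates viscosity, that is, for $\sigma<1$? Neither follows by perturbation, because the data are arbitrary and a change of the coefficients affects the top order terms.

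We answer both questions positively for an explicit class of laws. For example, let $h=\rho+\delta\rho^{3/4}$ with any $\delta>0$, which is the quantum capillarity with a correction near vacuum, and let $P=\rho^\gamma$ with $1\le\gamma\le3$. Then all smooth solutions are global for \emph{any} smooth viscosities such that
\[
\tfrac34h\le\mu\le\tfrac76h,\qquad \tfrac34(h+3g)\le\mu+\tfrac32\lambda\le\tfrac76(h+3g).
\]

We follow the strategy of \cite[Sections 3 and 6]{AS}: pass to an effective velocity and estimate a moment of order $p>3$. The obstacle is that, without \eqref{eq:rel} or for $\sigma<1$, no real $c$ removes the third order term. We therefore do not remove it. Instead we work with the vector
\[
W=\big(u+c\nabla\phi(\rho),\ m\nabla\phi(\rho)\big)\in\R^6,
\]
where $c,m>0$ are free. For arbitrary $\mu,\lambda,k$, it solves a second order system in divergence form, with the pressure as the only source. The constants $c,m$ are used to bring the diffusion tensor close enough to a multiple of the identity for $\int\rho|W|^p$ to be dissipated. This is an open condition on the coefficients. Moreover, $W$ contains $\nabla\rho$, so the bounds on the density follow from Morrey's inequality, with no De Giorgi or Moser iteration.

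Several ingredients are known. The system for $(u,\nabla\phi(\rho))$ appears in \cite{BCNV,BGL}, and the complex variable $u+i\nabla\phi(\rho)$ was used for inviscid fluids in \cite{BDD}. The quadratic functional $\int\rho|W|^2$ has the form of the $\kappa$-entropy of \cite{BDZ}. Our condition on the diffusion tensor is a $p$-ellipticity condition in the sense of \cite{CM,CD,DLP}. The new step is to combine these into a subcritical estimate which needs no cancellation, and to close it up to the energy-critical pressure.

The result has limits. Viscosity and capillarity must remain comparable, and near vacuum the capillarity must be more singular than the quantum one. We do not treat constant coefficients, and we do not claim to recover every parameter with $\sigma>1$ covered in \cite{GHMZ}.

Section \ref{sec:def} contains the definitions and the statements. In Section \ref{sec:eff} we derive the system for $W$ and study its ellipticity. Section \ref{sec:apriori} is devoted to the a priori estimates, and Section \ref{sec:proof} to the proof of the theorems. Local existence and the higher order estimates are postponed to Section \ref{sec:reg}.

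\section{Notations, Definitions and Main Results}\label{sec:def}

\subsection{Notations}
We take $\T=\R^3/\mathbb Z^3$. Unmarked integrals are over $\T$, and $\|\cdot\|_q$ is the norm of $L^q(\T)$. We write $\dot f=\partial_tf+u\cdot\nabla f$, $(\nabla u)_{ij}=\partial_ju_i$, $(\dive M)_i=\sum_j\partial_jM_{ij}$ and $|M|^2=M:M$. The symmetric part of $\nabla u$ is $Du$. A $3\times3$ matrix splits orthogonally as
\[
M=M\sy+M\an+M\tr,
\]
where $M\sy$ is symmetric and traceless, $M\an$ is antisymmetric, and $M\tr=\frac13(\operatorname{tr}M)\I$.

Let $\mathcal M$ be the space of pairs $\xi=(X,Z)$ of $3\times3$ matrices with $Z$ symmetric. We regard $\xi$ as a $6\times3$ matrix. For a unit vector $e\in\R^6$, the map $\pi_e\xi=ee^T\xi$ is an orthogonal projection of $\R^{6\times3}$. A $2\times2$ matrix $N$ acts on pairs by $N(X,Z)=(N_{11}X+N_{12}Z,N_{21}X+N_{22}Z)$, and $\|N\|$ is its operator norm.

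\subsection{Smooth solutions and admissible coefficients}
Throughout, $\mu,\lambda,k,P$ belong to $C^\infty(0,\infty)$, $k>0$, and the integral defining $h$ in \eqref{eq:h} is finite. A \emph{smooth solution} on $[0,T)$ is a pair $(\rho,u)\in C^\infty([0,T)\times\T)$ with $\rho>0$ which satisfies \eqref{eq:nsk}.

The coefficients enter through three dimensionless functions of the density,
\begin{equation}\label{eq:ratios}
\sigma=\frac\mu h,\qquad \zeta=\frac{2\mu+3\lambda}{2h},\qquad \beta=\frac{h+3g}{h}=3\frac{\rho h'}{h}-2 .
\end{equation}
In these terms, \eqref{eq:rel} says that $\sigma$ is constant and $\zeta=\sigma\beta$. Given $c,m>0$, put
\begin{equation}\label{eq:L}
L(b,y)=\begin{pmatrix}2y-cb&\dfrac{(1+c^2)b-2cy}{m}\\[2mm]-mb&cb\end{pmatrix},
\end{equation}
and for $\xi=(X,Z)\in\mathcal M$ define
\begin{equation}\label{eq:A}
\A(\rho)\xi=L(1,\sigma)(X\sy,Z\sy)+L(\beta,\zeta)(X\tr,Z\tr)+(cX\an,mX\an).
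\end{equation}

\begin{definition}\label{def:adm}
Let $p>3$. The triple $(\mu,\lambda,k)$ is \emph{$p$-admissible} if there are constants $c,m,\e_0>0$ such that
\begin{equation}\label{eq:adm}
\A(\rho)\xi:\big(\xi+(q-2)\pi_e\xi\big)\geq\e_0|\xi|^2
\end{equation}
for all $\rho>0$, $\xi\in\mathcal M$, $q\in[2,p]$ and all unit vectors $e\in\R^6$.
\end{definition}

No derivative of $\mu$ or $\lambda$ appears here. Since $\A$ is affine in $(\sigma,\zeta,\beta)$, admissibility is preserved by uniformly small changes of these three functions.

\subsection{Main results}
We assume that, for some $p>3$, $\alpha>2/3$ and $K\geq1$, the capillarity satisfies
\begin{equation}\label{eq:hk}
\begin{aligned}
&\rho h'(\rho)\le Kh(\rho)&&\text{for }\rho>0,\\
&k(\rho)\geq K^{-1}\rho^{-1-2/p}&&\text{for }\rho\le1,\\
&K^{-1}\rho^{2\alpha-3}\le k(\rho)\le K\rho^{2\alpha-3}&&\text{for }\rho\geq1,
\end{aligned}
\end{equation}
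and the pressure satisfies
\begin{equation}\label{eq:hp}
|P(\rho)|\le K(\rho+\rho^{6\alpha-3}),\qquad P'\geq0\text{ outside a compact subset of }(0,\infty).
\end{equation}
This allows $P=\rho^\gamma$ for $1\le\gamma\le6\alpha-3$, as well as pressures with a spinodal region. The exponent $6\alpha-3$ is energy-critical: it is the Sobolev exponent given by the capillary energy $\int k|\nabla\rho|^2$.

\begin{theorem}\label{teo:main1}
Assume \eqref{eq:hk} and \eqref{eq:hp}, and let $(\mu,\lambda,k)$ be $p$-admissible. Then, for all $\rho^0,u^0\in C^\infty(\T)$ with $\rho^0>0$, problem \eqref{eq:nsk}-\eqref{eq:id} has a unique smooth solution on $[0,\infty)$.

Suppose in addition that $P'\geq0$ everywhere, and set $\bar\rho=\int\rho^0$, $\bar u=\bar\rho^{-1}\int\rho^0u^0$. Then, for every $j\in\mathbb N$, $(\rho,u)(t)$ converges to $(\bar\rho,\bar u)$ exponentially fast in $H^j(\T)$.
\end{theorem}

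The second theorem lists explicit laws to which this applies.

\begin{theorem}\label{teo:main2}
Let $P$ satisfy \eqref{eq:hp}. The conclusions of Theorem \ref{teo:main1} hold in each of the following cases.
\begin{enumerate}
\item[(a)] The capillarity satisfies \eqref{eq:hk} with $p=4$, and for all $\rho>0$
\[
\frac34\le\frac{\rho h'}{h}\le1,\qquad \frac34\le\frac\mu h\le\frac76,\qquad \frac34\le\frac{\mu+\frac32\lambda}{3\rho h'-2h}\le\frac76 .
\]
\item[(b)] $k=\kappa^2\alpha^2\rho^{2\alpha-3}$, $\mu=\nu\rho^\alpha$ and $\lambda=2\nu(\alpha-1)\rho^\alpha$, where $\nu>0$, $0.68\le\alpha<1$ and
\[
1\le\frac\kappa\nu<\frac{2\sqrt{3\alpha-2}}{(2\alpha-1)(3\alpha-1)} .
\]
\item[(c)] $k=\alpha^2\rho^{2\alpha-3}$, $\mu=\rho^\alpha$ and $\lambda=0$, where $\alpha_*<\alpha<1$ for an absolute constant $\alpha_*<1$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)} there is also $\delta>0$ such that $\mu,\lambda$ may be replaced by any smooth $\tilde\mu,\tilde\lambda$ with $|\tilde\mu-\mu|+|\tilde\lambda-\lambda|\le\delta\rho^\alpha$.
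\end{theorem}

In (a), either viscosity or capillarity may dominate, and which one does may change with the density. Case (b) is the capillarity dominated side of the family studied in \cite{GHMZ}. Its interval is nonempty for every $\alpha\in[0.68,1)$, and for $\alpha=3/4$ it reads $\nu\le\kappa<\frac85\nu$. In (c) the stress is simply $2\rho^\alpha Du$, which violates the BD relation.

\section{The Effective Velocity Formulation}\label{sec:eff}

\subsection{The system for $W$}
Let $v=\nabla\phi(\rho)$. From \eqref{eq:h} we have
\begin{equation}\label{eq:v}
\rho v=\nabla h(\rho)=h'\nabla\rho,\qquad \rho|v|^2=k|\nabla\rho|^2 .
\end{equation}
The first lemma is the generalized Bohm identity of \cite{BCNV} and \cite[Lemma 3.1]{AS}, together with the identity behind the BD entropy. Neither involves the viscosities.

\begin{lemma}\label{lem:bohm}
If $\rho>0$ is smooth, then
\begin{equation}\label{eq:bohm}
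\dive\mathbb K=\dive\Big(h\big[(\nabla v)\sy+\beta(\nabla v)\tr\big]\Big).
\end{equation}
If moreover $(\rho,u)$ satisfies the continuity equation, then
\begin{equation}\label{eq:vdot}
\rho\dot v=-\dive\Big(h\big[(\nabla u)\sy-(\nabla u)\an+\beta(\nabla u)\tr\big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
For any smooth vector field $U$,
\[
h\big[(\nabla U)\sy-(\nabla U)\an+\beta(\nabla U)\tr\big]=h(\nabla U)^T+g\dive U\,\I .
\]
By \eqref{eq:v}, the divergence of this tensor is
\begin{equation}\label{eq:U}
(\nabla U)^T\nabla h+\nabla(\rho h'\dive U)-\dive U\,\nabla h=\rho\nabla(h'\dive U)+\rho(\nabla U)^Tv .
\end{equation}
Since $\sqrt k\,\nabla\rho=\sqrt\rho\,v$ and $h'=\sqrt{\rho k}$,
\[
k\Delta\rho+\tfrac12k'|\nabla\rho|^2=\sqrt k\,\dive(\sqrt\rho\,v)=h'\dive v+\tfrac12|v|^2 .
\]
Thus $\dive\mathbb K$ equals \eqref{eq:U} with $U=v$. As $(\nabla v)\an=0$, this is \eqref{eq:bohm}. Next, the continuity equation is equivalent to
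\begin{equation}\label{eq:phi}
\partial_t\phi(\rho)+u\cdot\nabla\phi(\rho)=-h'\dive u .
\end{equation}
Taking the gradient, we see that $-\rho\dot v$ equals \eqref{eq:U} with $U=u$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $(\rho,u)$ be a smooth solution and let $c,m>0$. Set $w=u+cv$, $z=mv$ and $W=(w,z)$. Then $\nabla W\in\mathcal M$ and
\begin{equation}\label{eq:W}
\rho\dot W=\dive\big(h\,\A(\rho)\nabla W\big)-(\nabla P,0).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathbb S=2h[\sigma(\nabla u)\sy+\zeta(\nabla u)\tr]$. Adding $c$ times \eqref{eq:vdot} to the momentum equation and using \eqref{eq:bohm}, we find
\begin{multline*}
\rho\dot w+\nabla P=\dive\Big(h\big[(2\sigma-c)(\nabla u)\sy+(\nabla v)\sy\\
+(2\zeta-c\beta)(\nabla u)\tr+\beta(\nabla v)\tr+c(\nabla u)\an\big]\Big).
\end{multline*}
The equation for $z$ is $m$ times \eqref{eq:vdot}. Write $\nabla W=(X,Z)$, where $Z=m\nabla^2\phi(\rho)$ is symmetric. Substituting $\nabla u=X-\frac cmZ$ and $\nabla v=\frac1mZ$ gives \eqref{eq:W}.
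\end{proof}

The transformation in \cite{AS} amounts to making the upper right entries of $L(1,\sigma)$ and $L(\beta,\zeta)$ vanish. For this one needs \eqref{eq:rel} with $\sigma\geq1$. We only require these matrices to lie in a ball.

\subsection{A criterion for admissibility}

\begin{lemma}\label{lem:crit}
Let $p>3$, $s=2\sqrt{p-1}/p$, $r>0$, and let $c,m>0$ satisfy $c^2+m^2=1$. Define
\begin{equation}\label{eq:Phi}
\Phi(b,y)=\sqrt{b^2-2yr+r^2+\eta^2}+\eta,\qquad\text{where }\eta=\frac{|y-cb|}{m}.
\end{equation}
Then $\Phi$ is convex. If there is $s'<s$ such that, for all $\rho>0$,
\begin{equation}\label{eq:crit}
\max\big\{\Phi(1,\sigma),\ \Phi(\beta,\zeta),\ \Phi(1,c)\big\}\le s'r,
\end{equation}
then $(\mu,\lambda,k)$ is $p$-admissible.
\end{lemma}

\begin{proof}
A real $2\times2$ matrix $N$ acts on $\mathbb C$ as $x\mapsto a_1x+a_2\bar x$, with
\[
\|N\|=|a_1|+|a_2|,\quad \det N=|a_1|^2-|a_2|^2,\quad 4|a_2|^2=(N_{11}-N_{22})^2+(N_{12}+N_{21})^2 .
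\]
Take $N=L(b,y)-r\I$. Since $L(b,y)$ has trace $2y$ and determinant $b^2$, we get $\det N=b^2-2yr+r^2$. Also
\[
N_{11}-N_{22}=2(y-cb),\qquad N_{12}+N_{21}=-\frac{2c}m(y-cb),
\]
so $|a_2|=\eta$. Hence $\Phi(b,y)=\|L(b,y)-r\I\|$, which is convex because $L$ is linear. Moreover, $\Phi(1,c)^2=(c-r)^2+m^2$. The three terms in \eqref{eq:A} lie in mutually orthogonal subspaces, and so \eqref{eq:crit} gives
\[
|\A\xi-r\xi|\le s'r|\xi|\qquad\text{for }\xi\in\mathcal M .
\]

Now let $q\in[2,p]$ and $\xi'=\xi+(q-2)\pi_e\xi$. Since $\pi_e$ is an orthogonal projection, we have $|\xi'|\geq|\xi|$ and
\[
q\,\xi:\xi'=|\xi'|^2+(q-1)|\xi|^2\geq2\sqrt{q-1}\,|\xi||\xi'| .
\]
The function $2\sqrt{q-1}/q$ decreases for $q\geq2$, so $\xi:\xi'\geq s|\xi||\xi'|$. Therefore
\[
\A\xi:\xi'\geq r(s-s')|\xi||\xi'|\geq r(s-s')|\xi|^2 .\qedhere
\]
\end{proof}

\section{A priori Estimates}\label{sec:apriori}

In this section the hypotheses of Theorem \ref{teo:main1} are in force, and $c,m,\e_0$ are as in Definition \ref{def:adm}. We consider a smooth solution on $[0,T)$ with $T<\infty$. Unless otherwise stated, $C$ depends on the coefficients, the data and $T$, but not on $t\in[0,T)$. We set
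\[
\D(t)=\int h|\nabla W|^2,\qquad Y(t)=\int\rho|W|^p,\qquad M(t)=\max_{\T}\rho(t).
\]
From \eqref{eq:hk} we get, with $\simeq$ meaning equality up to constant factors,
\begin{equation}\label{eq:hsize}
\begin{aligned}
&h'\geq C^{-1}\rho^{-1/p},\quad h\geq C^{-1}\rho&&\text{for }\rho\le1,\\
&h'\simeq\rho^{\alpha-1},\quad h\simeq\rho^\alpha&&\text{for }\rho\geq1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ren}
For $q=2$ and $q=p$,
\begin{equation}\label{eq:ren}
\frac1q\frac d{dt}\int\rho|W|^q+\e_0\int h|W|^{q-2}|\nabla W|^2\le-\int|W|^{q-2}w\cdot\nabla P .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:W} by $|W|^{q-2}W$, which is of class $C^1$, and integrate by parts. By the continuity equation, the left-hand side of \eqref{eq:W} gives the time derivative in \eqref{eq:ren}. Where $W\neq0$ we have, with $e=W/|W|$,
\[
\nabla(|W|^{q-2}W)=|W|^{q-2}\big(\nabla W+(q-2)\pi_e\nabla W\big).
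\]
It remains to apply \eqref{eq:adm}.
\end{proof}

The case $q=2$ takes the place of both the energy and the BD entropy. Let
\[
\Pi(\rho)=\rho\int_1^\rho\frac{P(s)}{s^2}\,ds,\qquad \E(t)=\int\Big(\frac12\rho|W|^2+\Pi(\rho)\Big).
\]

\begin{proposition}\label{prop:energy}
We have
\begin{equation}\label{eq:energy}
\E'+\e_0\D\le-c\int\frac{P'}{h'}\,\rho|v|^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:basic}
\sup_{t<T}\int\big(\rho|W|^2+\rho^{6\alpha-3}\big)+\int_0^T\D\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho\Pi'-\Pi=P$, we have $\frac d{dt}\int\Pi=\int u\cdot\nabla P$. By \eqref{eq:v}, $v\cdot\nabla P=(P'/h')\rho|v|^2$. Thus \eqref{eq:energy} is \eqref{eq:ren} with $q=2$.

Assumption \eqref{eq:hp} implies $P'\geq-Ch'$. It also implies $\Pi\geq-C(1+\rho)$, because $|P|\le C\rho$ for $\rho\le1$ and $P\geq-C$ for $\rho\geq1$. Mass is conserved, so Gronwall's lemma bounds $\int\rho|W|^2$ and $\int_0^T\D\,dt$.

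Let $\rho_1=\max\{1,2\int\rho^0\}$ and $f=(\rho^{\alpha-1/2}-\rho_1^{\alpha-1/2})_+$. By \eqref{eq:v} and \eqref{eq:hk},
\[
\|\nabla f\|_2^2\le C\int k|\nabla\rho|^2\le C\int\rho|W|^2\le C .
\]
Since $f$ vanishes on at least half of the torus, the Sobolev-Poincar\'e inequality gives $\|f\|_6\le C$. This bounds $\int\rho^{6\alpha-3}$.
\end{proof}

The next inequality is of the type proved in \cite{J} and \cite[Lemma 5.1]{AS}.

\begin{lemma}\label{lem:hardy}
With $C$ depending only on $K$ and $m$,
\[
\int\frac{\rho^2}{h}|v|^4\le C\D .
\]
\end{lemma}

\begin{proof}
Let $\Theta(\rho)=\int_0^\rho sh'(s)/h(s)\,ds$. Then $0\le\Theta\le K\rho$ and $\nabla\Theta(\rho)=\rho^2v/h$. Hence
\[
\int\frac{\rho^2}{h}|v|^4=-\int\Theta\dive(|v|^2v)\le C\Big(\int\frac{\rho^2}{h}|v|^4\Big)^{1/2}\Big(\int h|\nabla v|^2\Big)^{1/2},
\]
and $|\nabla v|\le|\nabla W|/m$.
\end{proof}

We now bound the maximum of the density in two ways. Together, the two bounds let us reach the critical pressure.

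\begin{lemma}\label{lem:max}
For $t\in[0,T)$,
\begin{equation}\label{eq:max}
M^{5\alpha-3}\le C(1+\D),\qquad M^{(3\alpha-2)(p-2)}\le C(1+Y).
\end{equation}
\end{lemma}

\begin{proof}
Both exponents are positive, so we may assume that $M$ is larger than a fixed constant. By \eqref{eq:basic}, the set $G=\{\rho>M/2\}$ has measure at most $CM^{3-6\alpha}$. Hence there is a point outside $G$ within distance $CM^{1-2\alpha}$ of a maximum point of $\rho$. For $q>3$, Morrey's inequality applied to $(\rho-M/2)_+$ gives
\[
\frac M2\le CM^{(1-2\alpha)(1-3/q)}\|\nabla\rho\|_{L^q(G)},
\]
that is,
\[
\int_G|\nabla\rho|^q\geq C^{-1}M^{q+(2\alpha-1)(q-3)} .
\]
On $G$ we have $\rho\simeq M$, $h\simeq M^\alpha$ and $|v|\simeq M^{\alpha-2}|\nabla\rho|$. Taking $q=4$ and using Lemma \ref{lem:hardy}, we get
\[
C\D\geq M^{2-\alpha}\,M^{4(\alpha-2)}\,M^{4+(2\alpha-1)}=M^{5\alpha-3}.
\]
Taking $q=p$, we get
\[
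CY\geq M\,M^{p(\alpha-2)}\,M^{p+(2\alpha-1)(p-3)}=M^{(3\alpha-2)(p-2)} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Lp}
For $t\in[0,T)$ we have $Y(t)\le C$ and $C^{-1}\le\rho(t,\cdot)\le C$.
\end{proposition}

\begin{proof}
Take $q=p$ in \eqref{eq:ren}. After an integration by parts, the right-hand side is at most $C\int|P||W|^{p-2}|\nabla W|$. By the inequalities of Young and H\"older,
\begin{equation}\label{eq:Y1}
Y'\le C\int\frac{P^2}{h}|W|^{p-2}\le CY^{1-2/p}\bigg(\int\rho\Big(\frac{P^2}{\rho h}\Big)^{p/2}\bigg)^{2/p}.
\end{equation}
By \eqref{eq:hp} and \eqref{eq:hsize}, $P^2/(\rho h)$ is bounded for $\rho\le1$, and is at most $C\rho^{11\alpha-7}$ for $\rho\geq1$. The number
\[
a=1+(11\alpha-7)\frac p2-(6\alpha-3)
\]
is positive, since $p>3$ and $\alpha>2/3$. Using the bound for $\int\rho^{6\alpha-3}$ in \eqref{eq:basic}, we see that the last factor in \eqref{eq:Y1} is at most $C(1+M^{2a/p})$. Now
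\[
\frac{2a}p=(5\alpha-3)+\frac2p(3\alpha-2)(p-2),
\]
so Lemma \ref{lem:max} yields $M^{2a/p}\le C(1+\D)(1+Y)^{2/p}$. We conclude that
\[
Y'\le C(1+\D)(1+Y).
\]
As $\D\in L^1(0,T)$, Gronwall's lemma bounds $Y$. Then \eqref{eq:max} bounds $M$.

On the set $\{\rho\le1\}$, \eqref{eq:hsize} gives
\[
\rho|v|^p=\rho^{1-p}(h')^p|\nabla\rho|^p\geq C^{-1}|\nabla\log\rho|^p .
\]
Hence $f=\log\min\{\rho,1\}$ satisfies $\|\nabla f\|_p\le C$. Since $p>3$, the oscillation of $f$ is bounded. Finally, $M\geq\int\rho^0$, so the maximum of $f$ is bounded from below. Therefore $f\geq-C$.
\end{proof}

\section{Proof of Theorem \ref{teo:main1} and Theorem \ref{teo:main2}}\label{sec:proof}

We use two facts proved in Section \ref{sec:reg}. The first is local existence and uniqueness, Proposition \ref{prop:local}. The second is Lemma \ref{lem:high}, which states that as long as $\Lambda^{-1}\le\rho\le\Lambda$,
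\begin{align}
\frac d{dt}\|\nabla W\|_2^2+\e_1\|\nabla^2W\|_2^2&\le C\|W\|_q^{\frac{2q}{q-3}}\|\nabla W\|_2^2+C\|W\|_2^2,\label{eq:H1}\\
\frac d{dt}\|W\|_{H^j}^2+\e_1\|\nabla W\|_{H^j}^2&\le C\big(1+\|W\|_{H^1}^2\big)\big(1+\|W\|_{H^2}^2\big)\big(1+\|W\|_{H^j}^2\big).\label{eq:Hj}
\end{align}
Here $3<q<\infty$ and $j\geq2$, and $\e_1,C>0$ depend only on $\Lambda$, $q$, $j$ and the coefficients.

\subsection{Global existence}
Let $[0,T)$ be the maximal interval of existence, and suppose that $T<\infty$. By Proposition \ref{prop:Lp}, the density stays in a compact subset of $(0,\infty)$ and $\|W\|_p$ is bounded. Then \eqref{eq:H1} with $q=p$ shows that
\[
W\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\]
By \eqref{eq:Hj} and Gronwall's lemma, $\|W\|_{H^3}$ is bounded on $[0,T)$. Proposition \ref{prop:local}, applied at a time close to $T$, extends the solution beyond $T$. This contradiction proves the first part of Theorem \ref{teo:main1}.

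\subsection{Convergence to equilibrium}
Let $P'\geq0$. In this subsection constants are independent of time. By Galilean invariance we may assume $\bar u=0$. Since $\int\rho v=\int\nabla h=0$, we then have $\int\rho W=0$ at all times.

The function $\Pi$ is convex, so Jensen's inequality gives
\[
\tilde\E:=\E-\Pi(\bar\rho)\geq\frac12\int\rho|W|^2 .
\]
By \eqref{eq:energy}, $\tilde\E'+\e_0\D\le0$. Thus $\D\in L^1(0,\infty)$, and there are times $t_n\to\infty$ with $\D(t_n)\to0$.

Let $\Gamma$ be a strictly increasing function with $(\Gamma')^4=(h')^4/(\rho^2h)$. Lemma \ref{lem:hardy} says that $\|\nabla\Gamma(\rho)\|_4^4\le C\D$. At each time $\rho$ takes the value $\bar\rho$ somewhere. By Morrey's inequality, $\rho(t_n)\to\bar\rho$ uniformly.

Put $y=\|\nabla W\|_2^2$. At any time at which $\|\rho-\bar\rho\|_\infty\le\bar\rho/2$, the condition $\int\rho W=0$ and the Sobolev-Poincar\'e inequality give
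\begin{equation}\label{eq:small}
\|W\|_6^2+\|\rho-\bar\rho\|_\infty^2+\tilde\E\le Cy\le C\D .
\end{equation}
If also $y\le1$, then \eqref{eq:H1} with $q=6$ yields
\begin{equation}\label{eq:ysmall}
y'+\e_1\|\nabla^2W\|_2^2\le C\D .
\end{equation}
So, after $t_n$ and as long as these two conditions hold,
\[
y(t)+\|\rho(t)-\bar\rho\|_\infty^2\le C\D(t_n)+C\int_{t_n}^\infty\D\,dt .
\]
Fix $n$ large. The right-hand side is then so small that, by continuity, both conditions hold for all $t\geq t_n$.

From \eqref{eq:small} we get $\tilde\E'+C^{-1}\tilde\E\le0$, so $\|W\|_2$ decays exponentially. By \eqref{eq:small} and \eqref{eq:ysmall}, $\|W\|_{H^2}^2$ is integrable on $(t_n,\infty)$. Let $N=1+\|W\|_{H^j}^2$. Interpolating $H^j$ between $L^2$ and $H^{j+1}$ in \eqref{eq:Hj}, we obtain
\[
N'+N\le C+C\|W\|_{H^2}^2N .
\]
Hence $N$ is bounded, for every $j$. By interpolation, all Sobolev norms of $W$ decay exponentially. Since $u=w-cz/m$ and $\nabla\phi(\rho)=z/m$, the same holds for $u$ and $\rho-\bar\rho$. This completes the proof of Theorem \ref{teo:main1}.\qed

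\subsection{Proof of Theorem \ref{teo:main2}}
In (b) and (c) we take $p=1/(1-\alpha)>3$. Then $h$ is a multiple of $\rho^\alpha$, $\beta=3\alpha-2$, and \eqref{eq:hk} holds because $2\alpha-3=-1-2/p$. The last sentence of the theorem follows from the stability noted after Definition \ref{def:adm}. It remains to check admissibility in each case.

\smallskip
\noindent\emph{Case} (a). Apply Lemma \ref{lem:crit} with $p=4$, $c=4/5$, $m=3/5$ and $r=1$. Here $s=\sqrt3/2>0.866$. The points $(1,\sigma)$, $(\beta,\zeta)$ and $(1,c)$ all belong to the convex quadrilateral
\[
\Big\{(b,y):\ \tfrac14\le b\le1,\ \ \tfrac34b\le y\le\tfrac76b\Big\}.
\]
At its vertices, \eqref{eq:Phi} gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(b,y)&(1,\frac34)&(1,\frac76)&(\frac14,\frac3{16})&(\frac14,\frac7{24})\\ \hline
\eta&\frac1{12}&\frac{11}{18}&\frac1{48}&\frac{11}{72}\\
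b^2-2y+1&\frac12&-\frac13&\frac{11}{16}&\frac{23}{48}\\
\Phi&<0.796&<0.812&<0.851&<0.862
\end{array}
\]
By convexity, \eqref{eq:crit} holds with $s'=0.862$.

\smallskip
\noindent\emph{Case} (b). Now $\sigma=\nu/\kappa$ and $\zeta=\sigma\beta$. Let $\tau=1-2/p=2\alpha-1$, so that $s^2=1-\tau^2$. The hypothesis reads
\[
\omega<\sigma\le1,\qquad\text{where }\omega=\frac{\tau(1+\beta)}{2\sqrt\beta}.
\]
Take $r=\sqrt\beta/\tau$. For both $b=1$ and $b=\beta$ we have $b^2+\tau^2r^2=2br\omega$, and therefore
\begin{equation}\label{eq:caseb}
b^2-2\sigma br+r^2=s^2r^2-2br(\sigma-\omega)<s^2r^2 .
\end{equation}
If $\sigma<1$, choose $c=\sigma$ and $m=\sqrt{1-\sigma^2}$. Then $\eta=0$ at the three points in \eqref{eq:crit}, and \eqref{eq:crit} follows from \eqref{eq:caseb}. If $\sigma=1$, let $c\uparrow1$ with $m=\sqrt{1-c^2}$. Since $(1-c)/m\to0$, \eqref{eq:crit} follows from \eqref{eq:caseb} for $c$ close to $1$.

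We also check that the interval is nonempty. With $x=\sqrt\beta\in[1/5,1)$, the inequality $\omega<1$ is equivalent to $2x^4+3x^2-6x+1<0$. It holds because this polynomial is convex, is negative at $1/5$, and vanishes at $1$.

\smallskip
\noindent\emph{Case} (c). Let $\theta=1-\alpha=1/p$, so that $\sigma=\zeta=1$ and $\beta=1-3\theta$. We verify \eqref{eq:adm} directly, with $c=1$ and $m^2=2\sqrt3\,\theta$. Then $6\theta/m=\sqrt3\,m$, and \eqref{eq:A} gives
\[
E:=\A\xi-\xi=-m\big(\sqrt3\,Z\tr,\ X^T\big)+O(\theta)|\xi| .
\]
In particular, $|E|=O(\sqrt\theta)|\xi|$. For a unit vector $e=(e_1,e_2)\in\R^3\times\R^3$ we have $\sqrt3\,|Z\tr e_1|=|Z\tr||e_1|$. Hence
\[
|\pi_eE|=|E^Te|\le m\big(|Z||e_1|+|X||e_2|\big)+O(\theta)|\xi|\le(m+O(\theta))|\xi| .
\]
For $2\le q\le1/\theta$ we conclude that
\begin{align*}
\A\xi:(\xi+(q-2)\pi_e\xi)&\geq|\xi|^2-|E||\xi|+(q-2)\big(|\pi_e\xi|^2-|\pi_eE||\pi_e\xi|\big)\\
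&\geq|\xi|^2-|E||\xi|-\frac{|\pi_eE|^2}{4\theta}\\
&\geq\Big(1-\frac{\sqrt3}2-O(\sqrt\theta)\Big)|\xi|^2 .
\end{align*}
The implied constants are absolute, so \eqref{eq:adm} holds for all small $\theta$.\qed

\section{Higher Order Estimates and Local Existence}\label{sec:reg}

Only the case $q=2$ of \eqref{eq:adm} is used here. Dividing \eqref{eq:W} by $\rho$, we obtain
\begin{equation}\label{eq:par}
\partial_tW=\dive\big(B(\rho)\nabla W\big)+R,\qquad B=\frac h\rho\,\A,
\end{equation}
where
\[
R=\rho^{-1}(B\nabla W)\nabla\rho-(u\cdot\nabla)W-(\nabla\Pi'(\rho),0).
\]
Recall that $u=w-cz/m$ and $\nabla\rho=\rho z/(mh')$. Each component of $R$ is therefore a finite sum of terms
\begin{equation}\label{eq:terms}
f(\rho)\,W_i\,\partial_lW_{i'}\qquad\text{and}\qquad\partial_lf(\rho),
\end{equation}
with $f\in C^\infty(0,\infty)$.

\begin{lemma}\label{lem:high}
A smooth solution with $\Lambda^{-1}\le\rho\le\Lambda$ satisfies \eqref{eq:H1} and \eqref{eq:Hj}.
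\end{lemma}

\begin{proof}
Every spatial derivative $\partial^\ell$ of $\nabla W$ takes values in $\mathcal M$. Hence
\[
B\nabla\partial^\ell W:\nabla\partial^\ell W\geq\e_1|\nabla\partial^\ell W|^2
\]
for some $\e_1=\e_1(\Lambda)>0$.

Differentiate \eqref{eq:par} once and test with the corresponding derivative of $W$. We have $|\nabla B|\le C|W|$ and $|R|\le C|W|(1+|\nabla W|)$. After an integration by parts and Young's inequality,
\[
\frac d{dt}\|\nabla W\|_2^2+\e_1\|\nabla^2W\|_2^2\le C\big\||W||\nabla W|\big\|_2^2+C\|W\|_2^2,
\]
with $\frac12\e_1\|\nabla^2W\|_2^2$ to spare on the left. By the H\"older and Gagliardo-Nirenberg inequalities,
\[
\big\||W||\nabla W|\big\|_2\le C\|W\|_q\|\nabla W\|_2^{1-3/q}\|\nabla^2W\|_2^{3/q}.
\]
Young's inequality now gives \eqref{eq:H1}.

For \eqref{eq:Hj} we use the standard product and commutator estimates, see \cite{KP} and \cite[Chapter 13]{T}. For $|\ell|\le j$,
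\begin{align*}
\|\partial^\ell(f_1f_2)-f_1\partial^\ell f_2\|_2&\le C\big(\|\nabla f_1\|_\infty\|f_2\|_{H^{j-1}}+\|f_1\|_{W^{j,6}}\|f_2\|_3\big),\\
\|f_1f_2\|_{H^{j-1}}&\le C\big(\|f_1\|_\infty\|f_2\|_{H^{j-1}}+\|f_1\|_{W^{j-1,6}}\|f_2\|_3\big),\\
\|W_i\,\partial_lW_{i'}\|_{H^{j-1}}&\le C\|W\|_\infty\|W\|_{H^j}.
\end{align*}
Moreover, $f(\rho)$ is a smooth function of $\phi(\rho)$, which is bounded and has gradient $z/m$. Moser's composition estimate therefore gives
\[
\|f(\rho)\|_{W^{j,6}}\le C\|f(\rho)\|_{H^{j+1}}\le C(1+\|W\|_{H^j}).
\]
We also have $\|W\|_\infty+\|\nabla W\|_6\le C\|W\|_{H^2}$, and so
\[
\big\||W||\nabla W|\big\|_3\le C\|W\|_{H^1}\|W\|_{H^2}.
\]
In view of \eqref{eq:terms}, these bounds give
\begin{multline*}
\sum_{|\ell|\le j}\|\partial^\ell(B\nabla W)-B\nabla\partial^\ell W\|_2+\|R\|_{H^{j-1}}\\
\le C(1+\|W\|_{H^1})(1+\|W\|_{H^2})(1+\|W\|_{H^j})=:Q .
\end{multline*}
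Apply $\partial^\ell$ to \eqref{eq:par}, test with $\partial^\ell W$, and sum over $|\ell|\le j$. The result is
\[
\frac12\frac d{dt}\|W\|_{H^j}^2+\e_1\|\nabla W\|_{H^j}^2\le CQ\|W\|_{H^{j+1}},
\]
and \eqref{eq:Hj} follows by Young's inequality.
\end{proof}

Local existence is classical for such systems \cite{HL,DD,K}. We include a short proof of the precise statement used above.

\begin{proposition}\label{prop:local}
Let $\rho^0,u^0\in C^\infty(\T)$ with $2/\Lambda\le\rho^0\le\Lambda/2$. Then \eqref{eq:nsk}-\eqref{eq:id} has a smooth solution on $[0,T_0]$, where $T_0>0$ depends only on $\Lambda$, on an upper bound for $\|W(0)\|_{H^3}$, and on the coefficients. Smooth solutions are unique.
\end{proposition}

\begin{proof}
In the unknowns $\varphi=\phi(\rho)$ and $u$, system \eqref{eq:nsk} has the form $\partial_t(\varphi,u)=\mathcal F(\varphi,u)$. By \eqref{eq:phi}, the first component of $\mathcal F$ is $-u\cdot\nabla\varphi-h'\dive u$. The computations of Section \ref{sec:eff} show that, for any smooth pair $(\varphi,u)$, the linear map
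\[
(\varphi,u)\mapsto W=(u+c\nabla\varphi,m\nabla\varphi)
\]
sends $\mathcal F(\varphi,u)$ to the right-hand side of \eqref{eq:par}.

Let $J_n$ be the projection onto Fourier modes of size at most $n$. For $n$ large, solve the ordinary differential equation
\[
\partial_t(\varphi_n,u_n)=J_n\mathcal F(\varphi_n,u_n),\qquad(\varphi_n,u_n)(0)=J_n(\phi(\rho^0),u^0).
\]
The operator $J_n$ is self-adjoint and commutes with derivatives. So the proof of Lemma \ref{lem:high} applies to $W_n$ as long as $\Lambda^{-1}\le\rho_n\le\Lambda$, where $\rho_n=\phi^{-1}(\varphi_n)$. With $j=3$ it gives
\[
\frac d{dt}\|W_n\|_{H^3}^2\le C(1+\|W_n\|_{H^3}^2)^3 .
\]
In addition, $\|\partial_t\varphi_n\|_\infty\le C\|\partial_t\varphi_n\|_{H^2}\le C(1+\|W_n\|_{H^3})^2$. Hence the bounds on $\rho_n$ and on $\|W_n\|_{H^3}$ persist on an interval $[0,T_0]$ as in the statement. On the same interval, \eqref{eq:Hj} bounds every Sobolev norm uniformly in $n$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a smooth solution.

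Finally, let $(\tilde\varphi,\tilde W)$ be the difference of two smooth solutions with the same data, and put $d=\|\tilde\varphi\|_2^2+\|\tilde W\|_2^2$. On a compact time interval, \eqref{eq:phi} and \eqref{eq:par} give
\[
d'+\e_1\|\nabla\tilde W\|_2^2\le Cd^{1/2}\big(d^{1/2}+\|\nabla\tilde W\|_2\big).
\]
Thus $d'\le Cd$, and $d\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli and S. Spirito, \emph{Global existence of finite energy weak solutions of quantum Navier-Stokes equations}, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, \emph{On the well-posedness for the Euler-Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007).

\bibitem{BCNV} D. Bresch, F. Couderc, P. Noble and J.-P. Vila, \emph{A generalization of the quantum Bohm identity: hyperbolic CFL condition for Euler-Korteweg equations}, C. R. Math. Acad. Sci. Paris 354 (2016).

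\bibitem{BDZ} D. Bresch, B. Desjardins and E. Zatorska, \emph{Two-velocity hydrodynamics in fluid mechanics: Part II}, J. Math. Pures Appl. 104 (2015).

\bibitem{BGL} D. Bresch, M. Gisclon and I. Lacroix-Violet, \emph{On Navier-Stokes-Korteweg and Euler-Korteweg systems: application to quantum fluids models}, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).

\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).

\bibitem{DD} R. Danchin and B. Desjardins, \emph{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

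\bibitem{DLP} M. Dindo\v s, J. Li and J. Pipher, \emph{The $p$-ellipticity condition for second order elliptic systems and applications to the Lam\'e and homogenization problems}, J. Differential Equations 302 (2021).

\bibitem{DS} J. E. Dunn and J. Serrin, \emph{On the thermomechanics of interstitial working}, Arch. Ration. Mech. Anal. 88 (1985).

\bibitem{GHL} Y. Gu, X. Huang and M. Lei, \emph{Large data global strong solutions to the quantum Navier-Stokes equations with degenerate viscosity}, arXiv:2610.36480.

\bibitem{GHMZ} Y. Gu, X. Huang, W. Meng and H. Zhou, \emph{Global-in-time strong solutions for the 2D and 3D generalized compressible Navier-Stokes-Korteweg system with arbitrarily large initial data}, arXiv:2603.11762.

\bibitem{H} B. Haspot, \emph{Global strong solution for the Korteweg system with quantum pressure in dimension $N\geq2$}, Math. Ann. 367 (2017).

\bibitem{HL} H. Hattori and D. Li, \emph{Global solutions of a high-dimensional system for Korteweg materials}, J. Math. Anal. Appl. 198 (1996).

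\bibitem{HG} X. Huang and Y. Gu, \emph{Formation of implosion singularities in 3D compressible Navier-Stokes-Korteweg equation}, arXiv:2608.10554.

\bibitem{HGL} X. Huang, Y. Gu and M. Lei, \emph{Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier-Stokes-Korteweg system}, arXiv:2602.10700.

\bibitem{HLZ} X. Huang, M. Lei and H. Zhou, \emph{On the Cauchy problem for the multi-dimensional compressible Navier-Stokes-Korteweg system: global strong solutions with arbitrarily large initial data}, arXiv:2604.23652.

\bibitem{HM} X. Huang and W. Meng, \emph{On the large-time behavior of strong solutions to the generalized compressible Navier-Stokes-Korteweg system in 2D and 3D for arbitrarily large initial data}, arXiv:2608.10546.

\bibitem{HMZ} X. Huang, W. Meng and X. Zhang, \emph{Global regularity of the multi-dimensional compressible Navier-Stokes-Korteweg system with large initial data}, arXiv:2602.00455.

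\bibitem{HZ} X. Huang and H. Zhou, \emph{Global strong solutions of the three-dimensional quantum Navier-Stokes-Poisson system with large initial data}, arXiv:2611.36980.

\bibitem{J} A. J\"ungel, \emph{Global weak solutions to compressible Navier-Stokes equations for quantum fluids}, SIAM J. Math. Anal. 42 (2010).

\bibitem{J2} A. J\"ungel, \emph{Effective velocity in compressible Navier-Stokes equations with third-order derivatives}, Nonlinear Anal. 74 (2011).

\bibitem{JP} A. J\"ungel and F. Philipp, \emph{Global existence analysis for a class of compressible Navier-Stokes-Korteweg equations}, arXiv:2608.14044.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988).

\bibitem{K} M. Kotschote, \emph{Strong solutions for a compressible fluid model of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

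\bibitem{LV} I. Lacroix-Violet and A. Vasseur, \emph{Global weak solutions to the compressible quantum Navier-Stokes equation and its semi-classical limit}, J. Math. Pures Appl. 114 (2018).

\bibitem{LLZ} J. Li, B. L\"u and H. Zhou, \emph{Global strong solution to multi-dimensional compressible quantum Navier-Stokes equation in bounded domains with large initial data}, arXiv:2610.34394.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations III. Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
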